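\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{An Elementary Proof of the Absolute Continuity of the Floquet Spectrum for a Nonlinearly Forced Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give an elementary proof of the theorem of Graffi and Yajima that a resonantly forced harmonic oscillator with a small, mildly nonlinear perturbation has purely absolutely continuous Floquet spectrum. The Heisenberg equation and a geometric series show that the Floquet operator $U$ satisfies $\la\phi,U^k\phi\ra=O(1/k)$ for every Schwartz function $\phi$. The constant in the smallness condition is optimal.
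\end{abstract}

\section{Introduction and statement of the result}

A harmonic oscillator driven at its proper frequency by a spatially constant force has purely absolutely continuous Floquet spectrum \cite{EV,HLS}. Graffi and Yajima \cite{GY} showed, by Mourre's method, that this remains true when the forcing is mildly nonlinear. The purpose of this note is to prove their theorem by a direct computation. The equation is
\begin{equation}\label{eq}
i\frac{\pa u}{\pa t}=H(t)u,\qquad
H(t)=-\frac12\Delta+\frac12x^2+2\ep(\sin t)x_1+\mu V(t,x),
\end{equation}
where $x\in\R^n$, $\ep>0$ and $\mu\in\R$. The function $V$ is real, smooth and $2\pi$-periodic in $t$, and it satisfies
\begin{equation}\label{ass}
|\pa_x^\alpha V(t,x)|\le C_\alpha,\qquad |\alpha|\ge1 .
\end{equation}
Let $U(t,s)$ be the unitary propagator of (\ref{eq}) on $L^2(\R^n)$, and let $U=U(2\pi,0)$ be the Floquet operator.

\begin{theorem}\label{main}
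Suppose that
\begin{equation}\label{small}
|\mu|\sup_{t,x}|\pa_{x_1}V(t,x)|<\frac{\pi}{2}\,\ep .
\end{equation}
Then $U$ has purely absolutely continuous spectrum.
\end{theorem}

\noindent{\bf Remark 1.}
The condition under which the theorem is proved in \cite{GY} is $|\mu|\sup|\pa_{x_1}V|<\ep$, and it implies (\ref{small}). The inequality $|\mu|<\ep\sup|\pa_{x_1}V|$ displayed in the arXiv statement of that theorem is a misprint: it allows $\mu=\ep$ and $V=-2x_1\sin t$, for which the forcing cancels and $U=(-1)^n$.

The constant $\pi/2$ cannot be increased. If $c>\pi\ep/2$, then $c\int_0^{2\pi}|\sin t|\,dt>2\pi\ep$, so there is a smooth odd $2\pi$-periodic function $h$ with $|h|\le c$ and $\int_0^{2\pi}h(t)\sin t\,dt=2\pi\ep$. For $\mu V=-h(t)x_1$, the total forcing $2\ep\sin t-h(t)$ is orthogonal to $\sin t$ and $\cos t$. The Heisenberg equations are then linear, and all positions and momenta return to their initial values at $t=2\pi$. Hence $U$ commutes with them and is a scalar.

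\medskip\noindent{\bf Remark 2.}
The classical quantity $x_1\cos t-p_1\sin t$ is conserved by the free oscillator. In one period the resonant force adds $2\pi\ep$ to it, while the perturbation changes it by at most $4|\mu|\sup|\pa_{x_1}V|$. Thus (\ref{small}) makes it drift to infinity along every orbit.

Earlier proofs express this drift as a positive commutator and then appeal to the limiting absorption principle. In \cite{GY} the Floquet Hamiltonian is conjugated by four unitary operators, after which Mourre's theorem \cite{M} is applied. The closest work to ours is that of Astaburuaga, Bourget and Cort\'es \cite[Section 3]{ABC}, on bounded time-independent potentials of low regularity in one dimension. They compute $U^*AU-A$ from the Heisenberg equation, with $A$ a multiple of the position or the momentum, and apply a unitary version of Mourre's theorem (see also \cite{ABCF,FRT}). Putnam's more elementary criterion \cite{P} requires $A$ to be semibounded, which these operators are not.

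Our observable and the identities of Proposition \ref{heis} are, in substance, those of \cite{GY,ABC}. The plan of deducing decay of matrix elements from a commutator is taken from \cite{GLS,RT}. The criteria given there ask that the commutator commute with the evolution, or that its time averages converge fast enough. We avoid such conditions by estimating all time-ordered products of the perturbing force together. Differentiating inside such a product is the device behind the Ward identities of field theory. The resulting recursion, Proposition \ref{rec}, is to our knowledge new, and it takes the place of Mourre's theory. No Floquet Hamiltonian, resolvent or differential inequality is needed.

\medskip\noindent{\bf Notation.}
We write $X_1$ for multiplication by $x_1$, $D_1=-i\pa_{x_1}$, $U(t)=U(t,0)$ and $\Sch=\Sch(\R^n)$. The norm and scalar product are those of $L^2(\R^n)$, the latter being linear in its second argument.

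\section{Proof of the Theorem}

As in \cite{GY}, we use the standard fact that $U(t,s)$ maps $\Sch$ onto itself. For $\phi\in\Sch$, the function $U(t)\phi$ is a $C^1$ solution of (\ref{eq}) with values in $\Sch$.\footnote{See \cite[Theorem 1.2]{MR}. Let $N=1-\Delta+x^2$. That theorem gives these conclusions if $H(t)$ is symmetric and, for every $m\ge0$, both $H(t)$ and $[H(t),N]$ are bounded, norm continuous functions of $t$ as operators from $D(N^{m/2+1})$ to $D(N^{m/2})$. Here they equal $\frac12(N-1)+W$ and $\Delta W+2\nabla W\cdot\nabla$, where $W=2\ep(\sin t)x_1+\mu V$. The conditions hold because $W$ is smooth and periodic in $t$, grows at most linearly, and has bounded $x$-derivatives.}

By (\ref{small}) we can fix $L>0$ such that
\[
|\mu|\sup|\pa_{x_1}V|\le L,\qquad q:=\frac{2L}{\pi\ep}<1 .
\]
We set $M=|\mu|L^{-1}\sup|\pa_{x_1}^2V|$ and introduce the Heisenberg operators
\[
A(t)=U(t)^*(X_1\cos t-D_1\sin t)U(t),\qquad
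F(t)=\frac{\mu}{L}\,U(t)^*\,\pa_{x_1}V(t,\cdot)\,U(t).
\]
Both are symmetric and map $\Sch$ into itself, so all the products below are defined on $\Sch$. Moreover $\|F(t)\|\le1$.

\begin{proposition}\label{heis}
In the sense of quadratic forms on $\Sch$,
\begin{equation}\label{A}
A'(t)=2\ep\sin^2t+L(\sin t)F(t),\qquad \|[A(t),F(t)]\|\le M .
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
We have
\[
i[H(t),X_1]=D_1,\qquad i[H(t),D_1]=-X_1-2\ep\sin t-\mu\,\pa_{x_1}V .
\]
When $A(t)$ is differentiated, the terms containing $X_1$ and $D_1$ cancel against those coming from the derivatives of $\cos t$ and $\sin t$. What remains is the first formula. The second follows from
\[
[X_1\cos t-D_1\sin t,\ \pa_{x_1}V]=i(\sin t)\,\pa_{x_1}^2V .
\]
\qed

Now fix a unit vector $\phi\in\Sch$ and an integer $k\ge1$. Put $T=2\pi k$ and $\psi=U^{-k}\phi\in\Sch$, and define
\[
a_0=|\la\psi,\phi\ra|,\qquad
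a_r=\sup_{0\le t_1\le\dots\le t_r\le T}|\la\psi,F(t_r)\cdots F(t_1)\phi\ra|\quad(r\ge1).
\]
Then $a_0=|\la\phi,U^k\phi\ra|$, and $a_r\le1$ for all $r$.

\begin{proposition}\label{rec}
For every $r\ge0$,
\begin{equation}\label{recursion}
a_r\le\frac{2\|X_1\phi\|+rM}{2\pi\ep k}+q\,a_{r+1}.
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
Take $0=t_0\le t_1\le\dots\le t_r\le t_{r+1}=T$. Write $F_j=F(t_j)$ and $z=\la\psi,F_r\cdots F_1\phi\ra$, an empty product being the identity. We insert $A(t)$ into the product at its chronological place:
\[
g_j(t)=\la\psi,F_r\cdots F_{j+1}\,A(t)\,F_j\cdots F_1\phi\ra,
\qquad t_j\le t\le t_{j+1},\quad 0\le j\le r .
\]
The fundamental theorem of calculus gives
\begin{equation}\label{ftc}
\sum_{j=0}^r\int_{t_j}^{t_{j+1}}g_j'(t)\,dt
=g_r(T)-g_0(0)-\sum_{j=1}^r\bigl(g_j(t_j)-g_{j-1}(t_j)\bigr).
\end{equation}

Consider first the right side. By periodicity $U(T)=U^k$, so that $A(T)\psi=U^{-k}X_1\phi$, while $A(0)\phi=X_1\phi$. Hence $|g_r(T)|$ and $|g_0(0)|$ are at most $\|X_1\phi\|$. Each of the $r$ jumps satisfies
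\[
|g_j(t_j)-g_{j-1}(t_j)|
=|\la\psi,F_r\cdots F_{j+1}\,[A(t_j),F(t_j)]\,F_{j-1}\cdots F_1\phi\ra|\le M .
\]

On the left side, (\ref{A}) gives
\[
g_j'(t)=2\ep(\sin^2t)\,z+L(\sin t)\,\la\psi,F_r\cdots F_{j+1}\,F(t)\,F_j\cdots F_1\phi\ra .
\]
The last product has $r+1$ factors and is time-ordered, because $t_j\le t\le t_{j+1}$. Its matrix element is therefore at most $a_{r+1}$ in modulus. Since $\int_0^T2\sin^2t\,dt=2\pi k$ and $\int_0^T|\sin t|\,dt=4k$, we conclude from (\ref{ftc}) that
\[
2\pi\ep k\,|z|\le2\|X_1\phi\|+rM+4kL\,a_{r+1}.
\]
Dividing by $2\pi\ep k$ and taking the supremum over $t_1,\dots,t_r$ gives (\ref{recursion}). \qed

\noindent{\bf Completion of the proof of the Theorem.}
We iterate (\ref{recursion}), starting from $r=0$. Since $q^ra_r\le q^r\to0$, we obtain
\[
|\la\phi,U^k\phi\ra|=a_0\le\frac1{2\pi\ep k}\sum_{r=0}^\infty q^r\bigl(2\|X_1\phi\|+rM\bigr)=\frac{C_\phi}{k},
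\]
where $C_\phi$ is finite and independent of $k$. The same bound holds for $\la\phi,U^{-k}\phi\ra$ by complex conjugation. The Fourier coefficients of the spectral measure of $U$ in the state $\phi$ are thus square summable. By the Riesz--Fischer theorem and the uniqueness of Fourier coefficients, this measure has an $L^2$ density on the circle. The absolutely continuous subspace of $U$ therefore contains $\Sch$. Being closed, it is all of $L^2(\R^n)$. \qed

\end{document}
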